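# The spectral bound for quasi-twisted codes by interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the spectral bound of Ezerman, Lampos, Ling, Özkaya and Tharnnukhroh on the minimum distance of a quasi-twisted code. It rests on one fact: the coefficients of a sufficiently sparse polynomial are linear combinations of its values. The proof uses neither a parity-check matrix of the quasi-twisted code nor its structure theory. The same idea gives short proofs of the later improved spectral bound and of the comparisons with the Lally and Jensen bounds.

## 1. The theorem

Let $\gcd(m,q)=1$ and $\lambda\in\mathbb F_q^*$. Let $\mathbb F$ be the splitting field of $x^m-\lambda$ over $\mathbb F_q$, and let $\Omega\subseteq\mathbb F$ be its set of $m$ roots. A *$\lambda$-quasi-twisted code* is a submodule $C$ of $R^\ell$, where $R=\mathbb F_q[x]/\langle x^m-\lambda\rangle$. We write a codeword as

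$$c(x)=c_0+c_1x+\dots+c_{m-1}x^{m-1},\qquad c_k\in\mathbb F_q^\ell,$$

and call the vectors $c_k$ its *rows*. Its Hamming weight is $\operatorname{wt}(c)=\sum_k\operatorname{wt}(c_k)$. Minimum distance is denoted by $d(\cdot)$, with $d(\{0\})=\infty$.

Let $G(x)$ be an $\ell\times\ell$ matrix over $\mathbb F_q[x]$ whose rows generate $C$. Thus the codewords are the vectors

$$c(x)\equiv a(x)G(x)\pmod{x^m-\lambda},\qquad a(x)\in\mathbb F_q[x]^\ell. \tag{1}$$

In [1], $G$ is the reduced Gröbner basis matrix, but any choice will do. The *eigenvalues* of $C$ are the roots of $\det G(x)$ in $\Omega$. They form the set $\overline\Omega$. For $P\subseteq\Omega$ put

$$
\begin{aligned}
\mathcal V_P&=\{v\in\mathbb F^\ell: G(\beta)v^\top=0\text{ for all }\beta\in P\},\\
\mathbb C_P&=\{u\in\mathbb F_q^\ell: uv^\top=0\text{ for all }v\in\mathcal V_P\},\\
D_P&=\{y\in\mathbb F^m: \textstyle\sum_{k=0}^{m-1} y_k\beta^k=0\text{ for all }\beta\in P\}.
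\end{aligned}
$$

These are the *common eigenspace*, the *eigencode*, and the constacyclic code over $\mathbb F$ with zero set $P$.

**Theorem 1 (spectral bound).** *For every $P\subseteq\Omega$,*

$$d(C)\ \ge\ \min\{d(D_P),\,d(\mathbb C_P)\}.$$

The main theorem of [1], Theorem 13, states that $d(C)\ge\min\{d_P,d(\mathbb C_P)\}$ for every nonempty $P\subseteq\overline\Omega$ and every "defining set bound" $(P,d_P)$. By definition such a bound satisfies $d_P\le d(D_P)$. So Theorem 1 gives that theorem in full, including the case $P=\Omega$, $d_P=\infty$.

## 2. Previous proofs, and what is new

Semenov and Trifonov [7] introduced the spectral method and proved the BCH-type case for quasi-cyclic codes ($\lambda=1$). Zeh and Ling [8] proved a Hartmann–Tzeng-type case. Ezerman, Ling, Özkaya and Tharnnukhroh [2] treated quasi-twisted codes with $\overline\Omega\ne\Omega$. I know of three treatments without that restriction.

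- **Ezerman et al. [1]** use two separate arguments. For $P\ne\Omega$, they extract a Kronecker product from the Semenov–Trifonov parity-check matrix, dispose of degenerate cases, and argue by contradiction. For $P=\Omega$, they use the Chinese remainder decomposition, the concatenated structure, a trace representation of codewords, and a theorem on Galois-closed codes (their Section III and Lemma 12).
- **Luo, Ezerman, Ling and Özkaya [5, Theorem 3]** prove a stronger bound for quasi-cyclic codes, using several sets $P$. They choose eigenspace bases, stack Kronecker products taken from the same parity-check matrix, and distinguish four cases. For a single set only two cases remain, and $P=\Omega$ is not exceptional. This specialization is the simplest earlier proof I know.
- **Özkaya [6, Theorem 3.2]** argues through a lemma on independent columns of Kronecker products. She keeps the parity-check matrix and invokes Lemma 12 of [1] for $P=\Omega$.

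All three construct parity checks for $C$ and then analyse their solutions. **The contribution of this note is a proof that constructs none.** We recover the rows of a light codeword directly from its values on $P$. This removes the eigenspace bases, the Kronecker products and the parity-check matrix common to all three treatments. It also removes the special cases and the structure theory used in [1] and [6]. The only fact we quote is that a matrix with linearly independent columns has a left inverse.

The bound itself is not new, and the interpolation principle is the classical one behind erasure decoding. It is the linear dual of a step in [1, 5, 8], where a codeword is multiplied by eigenvectors to produce words of $D_P$. In particular, statement (2) below is implicit in [5] for quasi-cyclic codes.

## 3. The proof

**Lemma 2 (interpolation).** *Suppose $c(x)=\sum_{k<m}c_kx^k$, with $c_k\in\mathbb F^\ell$, has fewer than $d(D_P)$ nonzero rows. Then every row is an $\mathbb F$-linear combination of the values $c(\beta)$, $\beta\in P$.*

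*Proof.* Let $S=\{k:c_k\neq0\}$ and $A=(\beta^k)_{\beta\in P,\,k\in S}$. Stacking row vectors, we have

$$\big(c(\beta)\big)_{\beta\in P}=A\,\big(c_k\big)_{k\in S}.$$

A linear dependence among the columns of $A$ would be a nonzero word of $D_P$ of weight at most $|S|<d(D_P)$. So $A$ has a left inverse. Multiplying the equation by it proves the lemma. ∎

*Proof of Theorem 1.* Let $c\in C$ be nonzero with $\operatorname{wt}(c)<d(D_P)$. For $\beta\in P$, equation (1) gives $c(\beta)=a(\beta)G(\beta)$, which is orthogonal to $\mathcal V_P$. By Lemma 2, every row of $c$ is orthogonal to $\mathcal V_P$, and so lies in $\mathbb C_P$. Some row is nonzero, hence $\operatorname{wt}(c)\ge d(\mathbb C_P)$. ∎

This is the whole proof. Nothing below is needed for it.

**Remark.** For $P=\Omega$ we have $D_\Omega=\{0\}$, so Lemma 2 applies to every codeword. It is then Fourier inversion:

$$c_k=\frac1m\sum_{\beta\in\Omega}\beta^{-k}c(\beta).$$

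This explains why the case that takes the most work in [1] needs no separate treatment.

## 4. Further consequences

The proof used the weight of $c$ only to bound its number of nonzero rows. It therefore shows:

$$\text{if }c\in C\text{ has fewer than }d(D_P)\text{ nonzero rows, then all its rows lie in }\mathbb C_P. \tag{2}$$

### 4.1 The improved spectral bound

The next bound is due to Luo et al. [5] for quasi-cyclic codes. Özkaya [6] carried it over to quasi-twisted codes.

**Corollary 3.** *Let $P_1,\dots,P_s\subseteq\Omega$. Let $d_1\ge\dots\ge d_s\ge d_{s+1}=1$, with $d_i\le d(D_{P_i})$ for $i\le s$. Put $E_0=\mathbb F_q^\ell$ and $E_j=\mathbb C_{P_1}\cap\dots\cap\mathbb C_{P_j}$. Then*

$$d(C)\ \ge\ \min_{0\le j\le s}\ d_{j+1}\,d(E_j).$$

*Proof.* Let $c\in C$ have exactly $w\ge1$ nonzero rows, and take the least $j\ge0$ with $d_{j+1}\le w$. Then $w<d_i$ for all $i\le j$, so by (2) every row of $c$ lies in $E_j$. Hence $\operatorname{wt}(c)\ge w\,d(E_j)\ge d_{j+1}\,d(E_j)$. ∎

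### 4.2 Comparison with the Lally bound

Let $B\subseteq\mathbb F_q^\ell$ be the span of all rows of all codewords. Lally's bound [4] is $d_L=d(\widehat C)\,d(B)$. Here $\widehat C$ is the constacyclic code over $\mathbb F_{q^\ell}$ generated by $C$, after $\mathbb F_q^\ell$ is identified with $\mathbb F_{q^\ell}$ by a basis. In [1, Corollary 4], the inequality $d_L\ge d(\mathbb C_\Omega)$ is deduced from the inclusion $B\subseteq\mathbb C_\Omega$, assuming $\overline\Omega=\Omega$. In fact the two codes always coincide.

**Corollary 4.** *We have $B=\mathbb C_\Omega$. Hence $d_L=d(\widehat C)\,d(\mathbb C_\Omega)\ge d(\mathbb C_\Omega)$.*

*Proof.* Since $d(D_\Omega)=\infty$, statement (2) gives $B\subseteq\mathbb C_\Omega$.

Conversely, let $v$ lie in the dual code $B^\perp\subseteq\mathbb F_q^\ell$. Then $c(\beta)v^\top=0$ for all $c\in C$ and $\beta\in\Omega$. Applying this to the codewords given by the rows of $G$ shows that $v\in\mathcal V_\Omega$. Thus $B^\perp\subseteq\mathcal V_\Omega$, and so $\mathbb C_\Omega\subseteq B^{\perp\perp}=B$. ∎

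### 4.3 Comparison with the Jensen bound

Assume $C\neq\{0\}$. For each monic irreducible factor $f_i\in\mathbb F_q[x]$ of $x^m-\lambda$, choose a root $\beta_i$. The *constituent* $C_i=\{c(\beta_i):c\in C\}$ is the row space of $G(\beta_i)$ over $\mathbb F_q(\beta_i)$. If $f_i\nmid\det G$, then $C_i$ is the full space and no root of $f_i$ is an eigenvalue. Otherwise $C_i$ is a proper subspace and every root of $f_i$ is an eigenvalue.

Number the nonzero constituents so that the full ones come first and $d(C_1)\le\dots\le d(C_t)$. Let $I_r$ be the constacyclic code over $\mathbb F_q$ generated by $(x^m-\lambda)/(f_1\cdots f_r)$. Jensen's bound [3] is the number

$$d_J=\min_{1\le r\le t}d(C_r)\,d(I_r).$$

The following comparison is from [1, Proposition 14]. Interpolation again replaces the theory of Galois-closed codes.

**Proposition 5.** $d_J\ge\min\{d(D_{\overline\Omega}),\,d(\mathbb C_{\overline\Omega})\}$.

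*Proof.* Fix $r$. If $C_r$ is the full space, then so are $C_1,\dots,C_{r-1}$, and no root of $f_1\cdots f_r$ is an eigenvalue. Hence $I_r\subseteq D_{\overline\Omega}$ and $d(I_r)\ge d(D_{\overline\Omega})$.

Otherwise, the set $Q$ of roots of $f_r$ lies in $\overline\Omega$. Choose $c\in C$ with $\operatorname{wt}(c(\beta_r))=d(C_r)$, and let $b(x)\in\mathbb F_q[x]^\ell$ be the coordinatewise remainder of $c(x)$ modulo $f_r$. A coordinate of $b(x)$ is zero exactly when that coordinate of $c(\beta_r)$ is zero. So $b$ has a nonzero row of weight at most $d(C_r)$.

Since $\deg b<|Q|$, Lagrange interpolation writes this row as a linear combination of the values $b(\beta)=c(\beta)$, $\beta\in Q$. These values are orthogonal to $\mathcal V_{\overline\Omega}$, so the row lies in $\mathbb C_{\overline\Omega}$. Hence $d(C_r)\ge d(\mathbb C_{\overline\Omega})$.

In both cases $d(C_r)\,d(I_r)$ is at least the stated minimum. ∎
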